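# Counting rewrite steps: an elementary proof of Ikebuchi's lower bound on the number of rewrite rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikebuchi proved that if $R$ is a complete term rewriting system whose degree is zero or prime, then every equivalent system has at least $\#R-e(R)$ rules. The number $e(R)$ is computed from a matrix indexed by rules and critical pairs. The original proof uses the homology of Lawvere theories. We give a one-page proof that only counts rewrite steps and solves a homogeneous linear system. The same argument covers composite degrees. With a small change it also covers some systems of degree one.

## 1. The theorem

### Definitions

Terms are first-order terms over a fixed signature. Let
$$R=\{l_1\to r_1,\ \dots,\ l_n\to r_n\}$$
be a *complete* (terminating and confluent) rewriting system. Termination implies that no $l_j$ is a variable and that every variable of $r_j$ occurs in $l_j$.

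A *step* by rule $j$ has the form $C[l_j\sigma]\to_j C[r_j\sigma]$, where $C$ is a one-hole context and $\sigma$ is a substitution. A *reduction* is a finite sequence of consecutive steps. The normal form of $t$ is written $\hat t$.

A set of rules $R'$ over the same signature is *equivalent* to $R$ if ${\leftrightarrow^*_{R'}}={\leftrightarrow^*_R}$. Nothing else is assumed about $R'$, and its rules may be arbitrary pairs of terms.

Let $|t|_x$ be the number of occurrences of the variable $x$ in $t$. The *degree* of $R$ is
$$d=\gcd\{\,|l_j|_x-|r_j|_x \;:\; 1\le j\le n,\ x\text{ a variable}\,\},$$
with $d=0$ if all these differences vanish.

A *peak* is a pair of steps $u\leftarrow_a t\to_b v$ with the same source. Take rules $a$ and $b$, with their variables renamed apart. Let $q$ be a non-variable position of $l_a$ such that $l_a|_q$ and $l_b$ have a most general unifier $\mu$. Unless $a=b$ and $q$ is the root, these data give a *critical peak*
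$$r_a\mu\ \leftarrow_a\ l_a\mu\ \to_b\ (l_a\mu)[r_b\mu]_q .$$

For each term $t$, fix any reduction from $t$ to $\hat t$. Let $\operatorname{nr}(t)\in\mathbb Z^n$ record how often it uses each rule. The integer matrix $D=D(R)$ has $n$ rows, and for each critical peak $u\leftarrow_a t\to_b v$ it has the column
$$\bigl(\varepsilon_b+\operatorname{nr}(v)\bigr)-\bigl(\varepsilon_a+\operatorname{nr}(u)\bigr), \tag{1}$$
where $\varepsilon_1,\dots,\varepsilon_n$ are the unit vectors. An overlap of two rules at the root may be listed in one order or in both; the proof works either way.

If $d$ is zero or prime, $e(R)$ is the number of invertible entries in the Smith normal form of $D$ over $\mathbb Z/d\mathbb Z$.

**Theorem 1 (Ikebuchi [5]).** *Let $R$ be complete, of degree zero or prime. Then every $R'$ equivalent to $R$ satisfies $\#R'\ge \#R-e(R)$.*

### Previous work

Malbos and Mimram [10] extended Squier's work on string rewriting [13] to term rewriting. From a complete system they constructed a partial free resolution over a ringoid, and they bounded the number of rules below by the minimum number of generators of the second homology group.

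Theorem 1 sharpens their bound when the signature is fixed. Its proof in [5] takes as input that resolution and the invariance of homology under Tietze transformations. It then expresses $\#R-e(R)$ through the second homology group and the image of a boundary map, and uses the first homology group to show that the result is invariant.

Two later papers return to the subject. Ikebuchi [6] proves a higher-order analogue for systems that preserve the multiset of free variables, using cartesian closed categories, finite derivation type and modules over ringoids. Ikebuchi [7] obtains the resolution, in all dimensions, by algebraic discrete Morse theory, and deduces the bounds as Morse inequalities. All proofs of Theorem 1 known to me go through such a resolution.

### What is new

The main contribution is the direct proof in Section 2. It uses no ringoids, resolutions, homology or Tietze transformations, and no result from the papers above. Its only prerequisites are most general unifiers, well-founded induction and linear algebra.

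We prove the following statement, which also allows composite $d$. Write $\operatorname{rank}_pD$ for the rank of $D$ modulo $p$.

**Theorem 2.** *Let $R$ be complete, of degree $d$, and let $p$ be a prime dividing $d$ (any prime, if $d=0$). Then every $R'$ equivalent to $R$ satisfies*
$$\#R'\ \ge\ n-\operatorname{rank}_pD .$$

Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers two further results of [5] from the same argument. Section 4 replaces the degree hypothesis by a weaker one.

The method has classical sources. The lemma below follows the proofs of the critical pair lemma [9, 4] and of Newman's lemma [12, 4], keeping a count along the way. The principle that critical peaks control all relations between reductions is due to Squier, Otto and Kobayashi [14] for strings. See [3] for its connection with homology and [2, 11] for versions for terms. Van Oostrom and Toyama [15] compare measures of reductions by means of local diagrams. The point here is that a single count modulo $p$ is enough to compare $R$ with an arbitrary $R'$.

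## 2. The proof

Fix a prime $p$ dividing $d$. Given a row vector $w\in\mathbb F_p^n$, give each step by rule $j$ the *weight* $w_j$. The weight of a reduction is the sum of the weights of its steps. It is unchanged if we apply a substitution to the reduction or place it in a context.

**Lemma.** *If $wD=0$, then for every term $t$, all reductions from $t$ to $\hat t$ have the same weight.*

*Proof.* Call a peak $u\leftarrow_a t\to_b v$ *balanced* if its two steps extend to reductions
$$t\to_a u\to^* z\qquad\text{and}\qquad t\to_b v\to^* z$$
with the same end and the same weight. By (1) and confluence, $wD=0$ implies that every critical peak is balanced. Balance is symmetric in the two steps and is preserved by substitutions and contexts.

We first show that every peak is balanced. If the two steps are at disjoint positions, they commute, and both orders have weight $w_a+w_b$. Otherwise, by symmetry and after removing a context, we may assume that the first step is $l_a\sigma\to_a r_a\sigma$, at the root. There are two cases.

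* *The second step is at a non-variable position $q$ of $l_a$.* Rename rule $b$ apart and extend $\sigma$ to its variables so that $(l_a|_q)\sigma=l_b\sigma$. Then $\sigma$ factors through the most general unifier. So either the two steps coincide or the peak is an instance of a critical peak. In both cases it is balanced.

* *The second step is at or below an occurrence of a variable $x$ of $l_a$.* It rewrites one copy of $x\sigma$ to some term $s$. Let $\tau$ agree with $\sigma$ except that $x\tau=s$. Rewriting the copies of $x\sigma$ one at a time gives the reductions
$$
\begin{aligned}
&l_a\sigma\to_a r_a\sigma\to_b^* r_a\tau &&\text{of weight } w_a+|r_a|_x\,w_b,\\
&l_a\sigma\to_b v\to_b^* l_a\tau\to_a r_a\tau &&\text{of weight } |l_a|_x\,w_b+w_a .
\end{aligned}
$$
These weights are equal because $p$ divides $|l_a|_x-|r_a|_x$.

Now use well-founded induction on $t$ along $\to$. If $t$ is normal, its only reduction is empty. Otherwise take two reductions from $t$ to $\hat t$, with first steps $t\to u$ and $t\to v$. Balance this peak at a term $z$, and fix one reduction $z\to^*\hat t$. By the induction hypothesis for $u$ and $v$, we may replace the two tails by
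$$u\to^*z\to^*\hat t\qquad\text{and}\qquad v\to^*z\to^*\hat t$$
without changing their weights. The two resulting reductions of $t$ have equal weight. ∎

**Proof of Theorem 2.** Suppose that $\#R'<n-\operatorname{rank}_pD$. Consider the homogeneous linear system
$$wD=0,\qquad w\cdot\operatorname{nr}(u)=w\cdot\operatorname{nr}(v)\quad\text{for each }(u\to v)\in R'.$$
Its rank is at most $\operatorname{rank}_pD+\#R'<n$, so it has a nonzero solution $w\in\mathbb F_p^n$.

Put $N(t)=w\cdot\operatorname{nr}(t)$. By the Lemma, $N(t)$ is the weight of *every* reduction from $t$ to $\hat t$. We may normalize a term $C[u\sigma]$ by first reducing it to $C[\hat u\sigma]$. Hence, for all $C$, $u$ and $\sigma$,
$$N(C[u\sigma])=N(u)+N(C[\hat u\sigma]). \tag{2}$$

Let $u\to v$ be a rule of $R'$. Then $N(u)=N(v)$ by the choice of $w$, and $\hat u=\hat v$ because $u\leftrightarrow_R^*v$. So (2) gives $N(C[u\sigma])=N(C[v\sigma])$. Thus no $R'$-step changes $N$.

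Since $l_j\leftrightarrow^*_{R'}r_j$, it follows that $N(l_j)=N(r_j)$ for every $j$. But normalizing $l_j$ by way of $r_j$ gives $N(l_j)=w_j+N(r_j)$. Hence $w=0$, a contradiction. ∎

**Proof of Theorem 1.** It suffices to find a prime $p\mid d$ with $\operatorname{rank}_pD=e(R)$. If $d$ is prime, take $p=d$.

If $d=0$, the nonzero entries of the Smith normal form of $D$ are $e(R)$ units followed by non-units $c_1\mid c_2\mid\dots\mid c_k$. Take a prime $p\mid c_1$, or any prime if $k=0$. Elementary row and column operations over $\mathbb Z$ remain invertible modulo $p$, so $\operatorname{rank}_pD=e(R)$. ∎

## 3. Two by-products

Units of $\mathbb Z$ are nonzero modulo every prime. So, for $d$ zero or prime, the last proof shows that
$$e(R)=\min_{p\mid d}\ \operatorname{rank}_pD. \tag{3}$$

### The bound depends only on the equational theory

The homological proof shows that $\#R-e(R)$ does not depend on the chosen reductions or on the choice of complete system. Our argument gives this too.

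Write $\approx$ for $\leftrightarrow_R^*$. Let $V_p$ be the vector space of $\mathbb F_p$-valued functions $\delta$ on the pairs $(s,t)$ with $s\approx t$ that satisfy
$$\delta(s,t)+\delta(t,u)=\delta(s,u),\qquad \delta(C[s\sigma],C[t\sigma])=\delta(s,t).$$
This space depends only on $\approx$.

**Proposition 3.** *If $p\mid d$, then $n-\operatorname{rank}_pD=\dim V_p$.*

*Proof.* Given $\delta\in V_p$, put $w_j=\delta(l_j,r_j)$ and $N=w\cdot\operatorname{nr}$. Every reduction from $s$ to $t$ then has weight $\delta(s,t)$. Hence $wD=0$, and for $s\approx t$ we have
$$\delta(s,t)=\delta(s,\hat s)-\delta(t,\hat t)=N(s)-N(t).$$
So $\delta\mapsto w$ is an injective linear map from $V_p$ to $\{w: wD=0\}$.

Conversely, suppose $wD=0$. Equation (2), which used only the Lemma, shows that $\delta(s,t)=N(s)-N(t)$ lies in $V_p$. The Lemma also gives $\delta(l_j,r_j)=w_j$. So the map is onto. ∎

A step by rule $j$ with substitution $\sigma$ changes the number of occurrences of $x$ by $\sum_y(|r_j|_y-|l_j|_y)\,|y\sigma|_x$, a multiple of $d$. So $d$ is the gcd of all differences $|s|_x-|t|_x$ with $s\approx t$, and it too depends only on $\approx$. By (3), the same is true of
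$$\#R-e(R)=\max_{p\mid d}\ \dim V_p .$$

### Prime critical peaks suffice

A critical peak is *prime* if its inner redex $l_b\mu$ has no reducible proper subterm [8]. Let $D'$ consist of the columns of $D$ that come from prime peaks. Ikebuchi [5, §6] shows by a separate case analysis that $D'$ gives the same value of $e(R)$. By (3) and its analogue for $D'$, this follows from the next statement.

**Proposition 4.** *If $p\mid d$, then $\operatorname{rank}_pD'=\operatorname{rank}_pD$.*

*Proof.* We show that $wD'=0$ implies $wD=0$. In the induction in the Lemma, it is enough to compare each normalizing reduction of $t$ with a fixed one whose first step $t\to_bv$ is innermost. Any other first step is disjoint from this one, or lies at or above it.

If a critical peak arises in this comparison, its inner redex $l_b\mu$ has an instance with no reducible proper subterm. So $l_b\mu$ has none either, and the peak is prime. The conclusion of the Lemma therefore holds under the hypothesis $wD'=0$. Applying it to the source of each critical peak gives $wD=0$. ∎

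## 4. Beyond the degree condition

Theorems 1 and 2 say nothing when $d=1$. However, the proof used the degree only in the variable case of the Lemma. We can relax the hypothesis by letting the weight of a step depend on its position.

Let $K$ be a field. Choose a scalar $\lambda_{f,i}\in K$ for each function symbol $f$ and each of its argument places $i$. Call $\lambda$ a *linear model* of $R$ if the operations
$$f(a_1,\dots,a_k)=\sum_i\lambda_{f,i}\,a_i$$
on $K$ satisfy all the equations $l_j=r_j$. Constants are interpreted as $0$.

For a context $C$, let $\lambda(C)$ be the product of the scalars $\lambda_{f,i}$ along the path from the root to the hole. The empty product is $1$. Let $\|t\|_x$ be the sum of these products over all occurrences of $x$ in $t$. This is a scalar version of the operators $\kappa_i$ in [5, §4]. It is the coefficient of $x$ in the linear function defined by $t$. So $\lambda$ is a linear model exactly when
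$$\|l_j\|_x=\|r_j\|_x\quad\text{for all } j \text{ and } x. \tag{4}$$

Define $\operatorname{nr}^\lambda$ and $D^\lambda$ as before, but count each step $C[l_j\sigma]\to_jC[r_j\sigma]$ as $\lambda(C)\varepsilon_j$ instead of $\varepsilon_j$. This applies also to the two steps of the peak in (1).

**Theorem 5.** *Let $R$ be complete, of any degree, and let $\lambda$ be a linear model of $R$ over $K$. Then every $R'$ equivalent to $R$ satisfies*
$$\#R'\ \ge\ n-\operatorname{rank}_KD^\lambda .$$

Theorem 2 is the case where $K=\mathbb F_p$ and all $\lambda_{f,i}=1$.

*Proof.* For $w\in K^n$, give a step by rule $j$ in context $C$ the weight $\lambda(C)w_j$. Repeat Section 2 with $\operatorname{nr}^\lambda$ and $D^\lambda$. The changes are as follows.

1. A substitution preserves the weight of a reduction, and a context $C$ multiplies it by $\lambda(C)$. Both therefore still preserve balance.

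2. A step does not alter the path from the root to a disjoint position. So two disjoint steps have the same total weight in either order.

3. In the variable case, let $c$ be the weight of the step $x\sigma\to s$. The two reductions have weights $w_a+\|r_a\|_x\,c$ and $\|l_a\|_x\,c+w_a$. These are equal by (4).

4. Equation (2) becomes $N(C[u\sigma])=\lambda(C)N(u)+N(C[\hat u\sigma])$. So $N(u)=N(v)$ and $\hat u=\hat v$ still imply $N(C[u\sigma])=N(C[v\sigma])$.

The induction and the dimension count are unchanged. The root step $l_j\to r_j$ still has weight $w_j$, which gives the final contradiction. ∎

**Example (degree one).** Consider
$$x+0\to x,\qquad x+s(y)\to s(x+y),\qquad x\times0\to0,\qquad x\times s(y)\to(x\times y)+x .$$
This system terminates, by the lexicographic path order with precedence ${\times}>{+}>s$ [1]. It has no critical peaks, so it is complete. Its degree is $1$, so Theorem 1 does not apply.

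Interpret $+$ as the first projection, $s$ as the identity, and $\times$ as the zero map. This is a linear model, and $D^\lambda$ has no columns. By Theorem 5, these four equations cannot be replaced by three.

**Example (a hypothesis is needed).** The system
$$\mathrm{fst}\langle x,y\rangle\to x,\qquad \mathrm{snd}\langle x,y\rangle\to y,\qquad a\to a',\qquad b\to b',$$
where $a,a',b,b'$ are constants, is also complete and has no critical peaks. Yet its last two rules can be replaced by the single rule $\langle a,b\rangle\to\langle a',b'\rangle$. So completeness alone does not give the bound.
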